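\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leftmost}{\mathit{Leftmost}}
\newcommand{\rightmost}{\mathit{Rightmost}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\title{A Simple Streaming Estimator for Interval Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\II$ be a stream of intervals with endpoints in $\{1,\dots,n\}$, and let
$\alpha(\II)$ be the maximum number of pairwise disjoint intervals in it.
Cabello and P\'erez-Lantero proved that one pass and $O(\eps^{-5}\log^6 n)$
space suffice to find a number between $\tfrac12(1-\eps)\alpha(\II)$ and
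$\alpha(\II)$ with probability at least $2/3$. We give a short, self-contained
proof of their theorem, which also lowers the space to $O(\eps^{-2}\log^2 n)$.

We show that keeping only the leftmost and the rightmost interval of each dyadic
segment preserves half of the optimum. The optimum of the intervals kept is a
telescoping sum with one term in $\{0,1,2\}$ per segment, and a pairwise
independent sample of the segments is enough to estimate this sum.
\end{abstract}

\section{Introduction}

The \DEF{interval selection problem} asks for as many pairwise disjoint
intervals as possible from a given set $\II$. Such a subset is called
\DEF{independent}, and $\alpha(\II)$ is the maximum size of one. In the data
streaming model the intervals are read once, in an arbitrary order, by an
algorithm with little memory. Writing down a good solution takes space
proportional to $\alpha(\II)$, but the number $\alpha(\II)$ can be estimated in
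far less. This paper is about the estimation problem for intervals of arbitrary
lengths with endpoints in $\{1,\dots,n\}$.

\paragraph{Previous works.}
Emek, Halld\'orsson and Ros\'en~\cite{ehr} showed how to report an independent
subset of size at least $\alpha(\II)/2$ in $O(\alpha(\II))$ space. The main
theorem of Cabello and P\'erez-Lantero~\cite[Section~4]{cp} is that, in
$O(\eps^{-5}\log^6 n)$ space, one can compute a value $\hat\alpha$ that
satisfies $\tfrac12(1-\eps)\alpha(\II)\le\hat\alpha\le\alpha(\II)$ with
probability at least $2/3$. They also proved that no constant larger than
$\tfrac12$ is attainable with $o(n)$ bits. Later work has treated weights and
deletions~\cite{bcw,ddk} and unit intervals in random order~\cite{adhkn}. We
know of no subsequent simplification or improvement of their theorem.

The proof in~\cite{cp} cuts the line into nodes of a segment tree, chosen by
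thresholding an auxiliary $O(\log n)$-approximation, and bounds the loss at the
cuts by a charging argument. It then estimates three quantities: the number of
active nodes, the fraction of them that are chosen, and the average output of a
streaming $2$-approximation algorithm on the chosen nodes. These steps use a
distinct elements algorithm and approximately min-wise independent permutations.

\paragraph{Our contributions.}
We prove the same guarantee with $O(\eps^{-2}\log^2 n)$ space
(Theorem~\ref{thm:main}). There are two steps.
\begin{itemize}
\item[(a)] The leftmost and rightmost intervals of the dyadic segments form a
  subset $\KK\subseteq\II$ with $\alpha(\KK)\ge\alpha(\II)/2$. This replaces the
  streaming $2$-approximation algorithm, and is shown in
  Section~\ref{sec:subset}.
\item[(b)] The number $\alpha(\KK)$ is \emph{exactly} a sum of bounded weights,
  one per segment, each determined by the input inside its segment. Thus no
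  partition of the line has to be chosen, and a single quantity has to be
  estimated. This is done in Section~\ref{sec:size}.
\end{itemize}
The only probabilistic tools are a linear hash function and the inequalities of
Markov and Chebyshev. No result of~\cite{cp} or~\cite{ehr} is used.

Several ingredients come from earlier work. Sampling nodes of a segment tree,
the notions of leftmost and rightmost interval, and the count in
Lemma~\ref{le:count} are from~\cite{cp}. Halving the sampling rate when memory
fills up is the technique of Gibbons and Tirthapura~\cite{gt} and Bar-Yossef et
al.~\cite{bjkst} for distinct elements. Step~(a) has relatives as well. Bhore
and Chan~\cite{bc} keep representative objects at the nodes of a tree of large
degree, and Alexandru et al.~\cite{adhkn} keep the nearest unit interval on each
side of a split point. Grouping consecutive intervals of an optimal solution, as
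in Lemma~\ref{le:half}, occurs in the multi-pass analysis of~\cite{ehr}. What we
add is Lemma~\ref{le:span} and its combination with the weights of
Lemma~\ref{le:weights}.

\section{Preliminaries}

Input intervals are closed, and may be single points. (To allow other types,
double all coordinates and move each open endpoint one unit inwards; this
preserves intersections.) As in~\cite{cp}, space is counted in words of
$O(\log n)$ bits. By rounding up, we may take $n$ to be a power of two. We put
$d=1+\log_2 n$ and fix $\eps\in(0,1)$.

\subsection{Segments and their extreme intervals}

The \DEF{segments} are the nodes of the following binary tree. The root is
$[1,n]$, and a segment $[a,b]$ with $a<b$ has the children $[a,m]$ and
$[m+1,b]$, where $m=(a+b-1)/2$. There are $2n-1$ segments, arranged in $d$
levels, and the segments of one level are pairwise disjoint.

A segment $S$ is \DEF{occupied} if it contains an interval of $\II$. In that
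case, of the input intervals contained in $S$, let $\leftmost(S)$ be the one
that ends first and $\rightmost(S)$ the one that starts last. Ties go to the
shorter interval. Both can be maintained with two words as the intervals in $S$
arrive.

\subsection{Sampling}

We use the standard linear hash function~\cite{cw}. Label the segments with
distinct elements of the field of order $2n$, choose field elements $u,v$
independently and uniformly, and let $h(S)=uz+v$, where $z$ is the label of $S$.
For $z\ne z'$ the map $(u,v)\mapsto(uz+v,uz'+v)$ is a bijection, so the values
$h(S)$ are uniform and pairwise independent. We read them as numbers in
$\{1,\dots,2n\}$. Storing $h$ takes $O(1)$ words.

A \DEF{rate} is a number $p\in\{1,\tfrac12,\tfrac14,\dots\}$. A segment $S$ is
\DEF{$p$-sampled} if $h(S)\le 2np$. For $p\ge 1/(2n)$ these events have
probability $p$ and are pairwise independent; for smaller $p$ nothing is
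sampled. A segment is \DEF{$p$-visible} if it or one of its ancestors is
$p$-sampled. Lowering $p$ can only shrink the set of visible segments.

\section{A subset that preserves half of the optimum}
\label{sec:subset}

For each segment $S$ define
\[
  \KK(S)~=~\bigcup_{\text{occupied segments }S'\subseteq S}
            \{\leftmost(S'),\,\rightmost(S')\}.
\]
We write $\KK=\KK([1,n])$ and $A=\alpha(\KK)$. In this section we show that $A$
is within a factor $2$ of $\alpha(\II)$.

\begin{lemma}\label{le:span}
If $[x,y]$ and $[x',y']$ are input intervals with $y<x'$, then their span
$[x,y']$ contains an interval of $\KK$.
\end{lemma}
\begin{proof}
Take the smallest segment containing $[x,y']$. Since $x<y'$, it has children
$[a,m]$ and $[m+1,b]$, and by minimality $x\le m<y'$.

If $y\le m$, then $[x,y]\subseteq[a,m]$. Hence $\rightmost([a,m])$ exists and
starts no earlier than $x$, and it ends no later than $m<y'$.

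If $y>m$, then $[x',y']\subseteq[m+1,b]$. Hence $\leftmost([m+1,b])$ exists and
ends no later than $y'$, and it starts no earlier than $m+1>x$.
\end{proof}

\begin{lemma}\label{le:half}
We have $\alpha(\II)/2\le A\le\alpha(\II)$.
\end{lemma}
\begin{proof}
The upper bound holds because $\KK\subseteq\II$. For the lower bound, list an
optimal solution from left to right as $J_1,\dots,J_k$. The pairs
$(J_1,J_2),(J_3,J_4),\dots$ have disjoint spans, and by Lemma~\ref{le:span} each
span contains an interval of $\KK$. If $k$ is odd, add $\rightmost([1,n])$,
which starts no earlier than $J_k$ and so avoids all the spans. This gives
$\lceil k/2\rceil$ disjoint intervals of $\KK$.
\end{proof}

\section{Estimating the size of the optimum}
\label{sec:size}

It remains to estimate $A$ without storing all of $\KK$. We first write $A$ as a
sum over the segments, and then sample its terms in the stream.

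\subsection{Segments and their weights}

The \DEF{weight} of a segment $S$ is
\[
  w(S)~=~\alpha(\KK(S))-\sum_{C\text{ child of }S}\alpha(\KK(C)),
\]
where the sum is empty for a leaf. Segments that are not occupied have
weight~$0$.

\begin{lemma}\label{le:weights}
Every weight is $0$, $1$ or $2$, and $\sum_S w(S)=A$.
\end{lemma}
\begin{proof}
The children $C$ of $S$ are disjoint, so the union of the sets $\KK(C)$ has
optimum $\sum_C\alpha(\KK(C))$. The set $\KK(S)$ is this union together with at
most two more intervals, which gives $0\le w(S)\le2$. The sum of the weights
telescopes to the term $\alpha(\KK([1,n]))=A$ of the root.
\end{proof}

\begin{lemma}\label{le:count}
At most $dA$ segments are occupied.
\end{lemma}
\begin{proof}
The occupied segments of one level are disjoint, and each contains an interval
of $\KK$. So each of the $d$ levels has at most $A$ of them.
\end{proof}

For a rate $p$, let $N_p$ be the number of occupied $p$-visible segments, and
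let
\[
  X_p~=~\frac1p\sum_{S\text{ is $p$-sampled}}w(S).
\]
Both refer to the whole input $\II$. The first will be our memory use and the
second our estimate. Note that $X_1=A$.

\begin{lemma}\label{le:moments}
For every rate $p\ge1/(2n)$ we have
\[
  \EE[N_p]\le d^2pA,\qquad \EE[X_p]=A,\qquad \Var[X_p]\le 2A/p.
\]
\end{lemma}
\begin{proof}
A segment is $p$-visible with probability at most $dp$, so the first bound
follows from Lemma~\ref{le:count}. By Lemma~\ref{le:weights},
$\EE[X_p]=\sum_S w(S)=A$, and pairwise independence gives
$\Var[X_p]=\frac{1-p}{p}\sum_S w(S)^2\le 2A/p$.
\end{proof}

\subsection{The algorithm in the streaming model}

Set $t=96/\eps^2$ and $M=12td^2$. The algorithm keeps the function $h$, a rate
$p$ and a table of records. The \DEF{record} of a segment $S$ consists of $S$
and the intervals $\leftmost(S)$ and $\rightmost(S)$ for the part of the stream
read so far. Initially $p=1$ and the table is empty. Each interval is handled as
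in Figure~\ref{fig:code}. The loop in line~3 terminates, because nothing is
visible once $p<1/(2n)$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.8\textwidth}
\begin{tabbing}
00\quad\=\qquad\=\kill
\textbf{Process} interval $I$\\
1.\>\textbf{for} each $p$-visible segment $S$ containing $I$ \textbf{do}\\
2.\>\>update the record of $S$ with $I$, creating it if necessary\\
3.\>\textbf{while} the table has more than $M$ records \textbf{do}\\
4.\>\>$p\gets p/2$\\
5.\>\>delete the records of the segments that are not $p$-visible
\end{tabbing}
\end{minipage}}
\caption{Handling one interval of the stream.}
\label{fig:code}
\end{figure}

\begin{lemma}\label{le:algorithm}
The algorithm ends with the largest rate $p$ for which $N_p\le M$, and it can
then compute $X_p$. It uses $O(\eps^{-2}\log^2 n)$ space in total.
\end{lemma}
\begin{proof}
The rate never increases, so a segment that is visible now has been visible from
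the start. Its record was never deleted and has been updated with every interval
it contains. Therefore, whenever line~3 is reached, the table consists of the
correct records of exactly those $p$-visible segments that are occupied so far.
It follows that a rate $p$ is abandoned only if $N_p>M$, and that the final rate
has $N_p\le M$.

At the end, a $p$-sampled segment without a record is not occupied and has
weight $0$. If a $p$-sampled segment $S$ has a record, then all segments inside
$S$ are $p$-visible, so we can read $\KK(S)$ and the sets $\KK(C)$ of its
children from the table. Their optima are found in linear space by the usual
greedy rule, which repeatedly takes the interval that ends first among those
disjoint from the ones already taken. This yields each $w(S)$ in turn, and
hence $X_p$.

An interval lies in at most $d$ segments, so there are never more than
$M+d=O(\eps^{-2}\log^2 n)$ records, each of $O(1)$ words.
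\end{proof}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$. There is a one-pass algorithm that, given a stream $\II$ of
intervals with endpoints in $\{1,\dots,n\}$, uses $O(\eps^{-2}\log^2 n)$ space
in the worst case and returns a value $\hat\alpha$ with
\[
  \Pr\Bigl[\tfrac12(1-\eps)\,\alpha(\II)\le\hat\alpha\le\alpha(\II)\Bigr]
  ~\ge~\frac23 .
\]
\end{theorem}
\begin{proof}
Run the algorithm of Lemma~\ref{le:algorithm} and return
$\hat\alpha=X_p/(1+\eps/2)$ for its final rate $p$.

For the analysis, let $q$ be the largest rate with $qA\le2t$; it depends on the
input but not on $h$. Either $q=1$ or $qA>t$. Since $A\le n$, in both cases
$q\ge1/n$, so Lemma~\ref{le:moments} applies to all rates $r\ge q$. We bound two
bad events.

The first is $N_q>M$. As $\EE[N_q]\le 2td^2=M/6$, Markov's inequality shows that
it has probability at most $1/6$.

The second is that $|X_r-A|>\eps A/2$ for some rate $r\ge q$. If $q=1$, this
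cannot happen, because $X_1=A$. Otherwise $qA>t$, and by Chebyshev's inequality
and a union bound its probability is at most
\[
  \sum_{r\in\{q,2q,\dots,1\}}\frac{2A/r}{(\eps A/2)^2}
  ~\le~\frac{16}{\eps^2qA}~\le~\frac{16}{\eps^2t}~=~\frac16 .
\]

With probability at least $2/3$ neither event occurs. Then $p\ge q$ by
Lemma~\ref{le:algorithm}, and so $|X_p-A|\le\eps A/2$. Together with
Lemma~\ref{le:half}, this gives
\[
  \alpha(\II)~\ge~A~\ge~\hat\alpha~\ge~\frac{1-\eps/2}{1+\eps/2}\,A
  ~\ge~(1-\eps)A~\ge~\tfrac12(1-\eps)\,\alpha(\II).\qedhere
\]
\end{proof}

\end{document}
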